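\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\par\hfill QED\smallskip}

\begin{document}

\title{\it Exponentially Accurate Variational Closure\\
for Lagrangian Averaged Fluid Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holm's Lagrangian averaged Euler-Poincar\'e (LAEP) theorem gives the
mean equations of an ideal fluid a variational form, but it leaves the
fluctuation map undetermined. We close these equations for fluids
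driven at prescribed frequencies of order $1/\epsilon$. The fluctuation
map becomes a function of the mean momentum and the phases. The mean
flow obeys an autonomous variational system, up to a residual
$\exp(-c/\epsilon)$ for one frequency and
$\exp(-c\,\epsilon^{-1/(1+\tau)})$ for frequencies with Diophantine
exponent $\tau$. These rates cannot be improved in general.

The theorem applies, without loss of derivatives, to Euler flows of
Sobolev class in a vibrating analytic container in any dimension. Its
leading term is the Craik-Leibovich model. In two dimensions we also
prove that the averaged energy of every flow with bounded vorticity is
nearly conserved for stretched exponential times.
\end{abstract}

\section{Introduction}

\paragraph{The closure problem for Lagrangian means}
The generalized Lagrangian mean (GLM) theory of Andrews and McIntyre
[1978] writes a flow map as a product $g=\Xi\,\tilde g$ of a
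fluctuation and a mean. The LAEP theorem of Holm [2001a] shows that the
equations for $\tilde g$ inherit the Euler-Poincar\'e (EP) structure of
Holm, Marsden and Ratiu [1998]. They still contain the unknown $\Xi$.
Varying $\Xi$ as well restores the unaveraged equations, see Holm
[2001b]. So the theorem does not decide whether the mean flow has a
dynamics of its own.

\paragraph{Mean flow maps and model closures}
Better definitions of the mean map have since been given by Soward and
Roberts [2010], Gilbert and Vanneste [2018, 2025], and Minz, Baker and
Vanneste [2026]. Closed variational models have been obtained from
hypotheses on the fluctuations or from formal expansions. See, for
example, Marsden and Shkoller [2003], Oliver and Vasylkevych [2019],
Burby and Ruiz [2020], Diamantakis, Hu and Leahy [2024], and Vanneste
and Young [2026].

\paragraph{Prescribed vibrations}
When the wall of a container vibrates with small amplitude $\delta$,
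formal averaging gives the equations of Craik and Leibovich [1976]
(CL), see Vladimirov, Proctor and Hughes [2015]. Their geometry is
described in Holm [1996] and Yang and Khesin [2020]. The error estimate
closest to ours is in Yang [2016]. It gives an $O(\delta)$ error, and
near conservation of the CL energy, over $O(\delta^{-2})$ periods. It
treats the nonlinearity as a bounded bilinear map on one Banach space,
whereas the Eulerian fluid nonlinearity loses a derivative.

\paragraph{Exponential averaging and loss of derivatives}
Neishtadt [1984] and Sim\'o [1994] removed fast phases from analytic
ordinary differential equations with exponentially small error.
Versions for semilinear Hamiltonian field equations are due to Matthies
and Scheel [2003] and Castella {\it et al} [2015]. The Euler equations
are quasilinear. However, they lose no derivatives in the material
picture (Ebin and Marsden [1970]), where their dynamics is even
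analytic (Serfati [1995], Shnirelman [2012], Glass, Sueur and Takahashi
[2012], Besse and Frisch [2017]).

\paragraph{Closed LAEP equations}
We combine these two ideas by averaging on the diffeomorphism group at
fixed Kelvin circulation. Every step takes place in a Lie algebra of
variational, relabeling invariant vector fields. Consequently, the
outcome descends to a closed Eulerian system.

\begin{theorem}[Closed LAEP Theorem, informal version]
For an EP system driven at high Diophantine frequencies, the
fluctuation map can be chosen as a function of the mean state and the
phases. With exponentially small error, the mean flow then follows an
autonomous variational principle, whose action agrees with the original
action up to endpoint terms.
\end{theorem}

The precise statement is Theorem \ref{main}. For a periodically
vibrating container the error is $\exp(-c/\delta^2)$ in $H^s$, for
$H^s$ data. In two dimensions the CL energy is nearly conserved over
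$\exp(c/\delta)$ periods.

\begin{rem}[Scope]
The fast frequencies are prescribed and finite in number, and the walls
and the driving are analytic. The fluid data need be neither analytic
nor small. Free waves and turbulence are not covered.
\end{rem}

\paragraph{Outline of the paper}
Section \ref{sec2} lists our assumptions. Section \ref{sec3} constructs
the closure and proves the theorem. Section \ref{sec4} verifies the
assumptions for incompressible fluids, treats the vibrating container,
shows that the rate is optimal, and proves the long-time result.

\section{Euler-Poincar\'e systems with fast phases}\label{sec2}

\subsection{Mathematical setting}

\begin{description}
\item$\bullet$ (A1) The topological group $G$ is a smooth embedded
submanifold of a Banach space $E$. Right multiplication extends to a
jointly continuous linear action $(V,k)\mapsto Vk$ on $E$. We put
$\g=T_{\id}G$.

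\item$\bullet$ (A2) A Banach space $\g^*$ has a bounded nondegenerate
pairing with $\g$. The coadjoint action $m\mapsto g\cdot m$ is a
jointly continuous linear left action on $\g^*$. The one-form
\[
\Theta_{(g,m_0)}(V,m')=\langle g\cdot m_0,\,Vg^{-1}\rangle
\]
is smooth on $G\times\g^*$.
\end{description}

An {\bf EP field} is a smooth map
$\mathsf X=(X,\lambda):G\times\g^*\to E\times\mathbb R$ such that
\begin{equation}\label{field}
\begin{gathered}
X(g,m_0)=X(\id,g\cdot m_0)\,g\in T_gG,\qquad
\lambda(g,m_0)=\lambda(\id,g\cdot m_0),\\
\pounds_X\Theta=\dd\lambda .
\end{gathered}
\end{equation}
Here $X$ is a vector field on $G\times\g^*$ with no $m_0$ component.
The {\bf Hamiltonian} of $\mathsf X$ is
$f(m)=\langle m,X(\id,m)\rangle-\lambda(\id,m)$. Thus $\lambda$ is the
value of the Lagrangian. As in prequantization, we adjoin an action
coordinate $w$ with $\dot w=\lambda$. Then $\mathsf X$ is a vector
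field on $G\times\mathbb R$, independent of $w$, with parameter $m_0$.

\begin{description}
\item$\bullet$ (A3) For each $\theta\in\mathbb T^d$, the function
$h(\cdot,\theta)$ is the Hamiltonian of an EP field
$\mathsf X(\cdot,\cdot,\theta)$. Near $g=\id$ this field extends
holomorphically to
\[
B_\rho\times\g^*_{\mathbb C}\times
\{|\mathrm{Im}\,\theta|_\infty<2\sigma\},
\]
where $B_\rho$ is the ball of radius $\rho$ about $\id$ in
$E_{\mathbb C}$. The extension is real for real arguments and bounded
when $m_0$ is bounded.

\item$\bullet$ (A4) The phases are $\theta(t)=\theta_0+\nu t/\epsilon$,
where $|j\cdot\nu|\ge\kappa|j|^{-\tau}$ for $0\ne j\in\mathbb Z^d$.
Here $\kappa>0$, $\tau\ge0$ and $|j|=\sum|j_i|$. The periodic case is
$d=1$, $\tau=0$.
\end{description}

A {\bf motion} is a solution of $\dot g=X(g,m_0,\theta(t))$ with
constant $m_0$. Its velocity is $u=\dot gg^{-1}$ and its momentum is
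$m=g\cdot m_0$. The last relation is Kelvin's theorem, the integrated
form of the EP equation. We write $\ell$ for the value of $\lambda$
along a motion.

We shrink $\rho$ so that $G\cap B_\rho$ is closed in $B_\rho$. By
continuity, we may also assume that for $k\in G\cap B_\rho$ both $k$
and $k^{-1}$ act on $E$ and $\g^*$ with norm at most some $b\ge1$.

\subsection{The Lie algebra of EP fields}

Our bracket convention is $[X,X']=DX'\,X-DX\,X'$.

\begin{lemma}\label{alg}
An EP field with Hamiltonian $f$ satisfies
$X(\id,m)=\delta f/\delta m$. The bracket of two EP fields is an EP
field, with Hamiltonian
\[
\{f,f'\}(m)=\dd\Theta_{(\id,m)}(X,X').
\]
\end{lemma}

\Proof
Put $F=\Theta(X)-\lambda=f(g\cdot m_0)$. By Cartan's formula, the last
condition in (\ref{field}) is equivalent to
\begin{equation}\label{ham}
i_X\dd\Theta=-\dd F .
\end{equation}
Evaluation on $(0,m')$ at $g=\id$ gives
$Df(m)m'=\langle m',X\rangle$.

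The first two conditions in (\ref{field}) express invariance under the
relabelings $(g,m_0)\mapsto(gk,k^{-1}\cdot m_0)$. These maps are
linear, hence smooth, so the bracket
$([X,X'],X\lambda'-X'\lambda)$ is invariant too. Moreover,
$\pounds_{[X,X']}\Theta=\dd(X\lambda'-X'\lambda)$. Finally,
$X(\Theta(X'))=X'\lambda+\Theta([X,X'])$. Hence the Hamiltonian of the
bracket is $XF'=\dd\Theta(X,X')$.
\QED

\section{Closed Lagrangian averaged Euler-Poincar\'e theory}\label{sec3}

\subsection{Construction of the mean and the fluctuation}

An overbar denotes the average over $\theta$. Let
$\partial_\nu=\nu\cdot\partial_\theta$, and let
$\partial_\nu^{-1}\mathsf U$ be the primitive of
$\mathsf U-\overline{\mathsf U}$ with zero average. Define the formal
series $\mathsf Y=\sum_{k\ge0}\epsilon^k\mathsf Y_k$ recursively by
\begin{equation}\label{rec}
\mathsf Y=\mathsf X+\sum_{p\ge1}\ad_{\mathsf W}^{\,p}
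\Big(\frac{\mathsf X}{p!}
-\frac{\mathsf Y-\overline{\mathsf Y}}{(p+1)!}\Big),
\qquad \mathsf W=\epsilon\,\partial_\nu^{-1}\mathsf Y .
\end{equation}
Let $\mathsf Y^N$ be its truncation at order $N$, and put
\[
\mathsf Z=(Z,\lambda^L)=\overline{\mathsf Y^N},\qquad
\mathsf W^N=\epsilon\,\partial_\nu^{-1}\mathsf Y^N .
\]
The {\bf mean Hamiltonian} $h^L$ is the Hamiltonian of $\mathsf Z$. It
begins
\[
h^L=\overline h+\frac{\epsilon}{2}\,
\overline{\{\partial_\nu^{-1}h,h\}}+\cdots .
\]
Let $\Psi$ be the time-one flow of $\mathsf W^N$ at fixed
$(m_0,\theta)$. The {\bf fluctuation map} $\Xi$ and the {\bf action
correction} $S$ are
\[
\big(\Xi(m,\theta),S(m,\theta)\big)=\Psi(\id,0;m,\theta).
\]
The generator $\mathsf W^N$ has zero average, as in the mean of Soward
and Roberts [2010].

\subsection{Closed LAEP Theorem}

\begin{theorem}[Closed LAEP Theorem]\label{main}
Assume (A1)--(A4) and let $R>0$. There is $c>0$ such that, for all
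small $\epsilon$ and a suitable $N\asymp\epsilon^{-1/(1+\tau)}$, the
following holds with
\[
\mathcal E=\exp\big(-c\,\epsilon^{-1/(1+\tau)}\big).
\]
The field $\mathsf Z$ is an EP field. On the ball $\|m\|<2b^2R$, the
map $\Xi$ takes values in $G$, and $\Xi-\id$, $S$, $h^L-\overline h$
are $O(\epsilon)$. Every motion with $\|m(t)\|\le R$ on $[0,T]$ has
these properties.
\begin{enumerate}
\item[{\bf i}] It factorizes exactly as
\[
g=\Xi(\tilde m,\theta)\,\tilde g,\qquad
\tilde m=\tilde g\cdot m_0,\qquad
m=\Xi(\tilde m,\theta)\cdot\tilde m .
\]
\item[{\bf ii}] Its mean velocity
$\tilde u=\dot{\tilde g}\tilde g^{-1}$ satisfies the closure relation
\[
\tilde u=\frac{\delta h^L}{\delta m}(\tilde m)+O(\mathcal E)
\quad\hbox{in }E .
\]
\item[{\bf iii}] Its Lagrangian satisfies
\[
\ell=\langle\tilde m,\tilde u\rangle-h^L(\tilde m)
+\frac{d}{dt}S(\tilde m,\theta)+O(\mathcal E).
\]
\item[{\bf iv}] The autonomous system
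\begin{equation}\label{closed}
\dot g^L=\frac{\delta h^L}{\delta m}(m^L)\,g^L,\qquad
m^L=g^L\cdot m_0,\qquad g^L(0)=\tilde g(0)
\end{equation}
has a unique solution for
$0\le t\le\min(T,c\,\epsilon^{-1/(1+\tau)})$. On this interval,
\[
\|g^L\tilde g^{-1}-\id\|
+\|\Xi(m^L,\theta)\,g^Lg^{-1}-\id\|=O(\mathcal E).
\]
\end{enumerate}
All constants depend only on $R$, on the setting (A1)--(A2), and on the
bounds in (A3)--(A4). In particular they do not depend on $T$, and $h$
may depend on $\epsilon$ if these bounds are uniform.
\end{theorem}

Since $X$ is bounded on $B_\rho$, every $m_0$ with $\|m_0\|\le R/b$
yields such a motion from $g(0)=\id$, with $T$ independent of
$\epsilon$.

\begin{corollary}[Closed averaged Lagrangian]\label{lag}
Suppose also that $m\mapsto\delta\overline h/\delta m$ is an affine
isomorphism of $\g^*$ onto $\g$, with uniformly bounded inverse. Then
$h^L$ has a Legendre transform $\ell^L(u)$, and
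\[
\ell=\ell^L(\tilde u)+\frac{dS}{dt}+O(\mathcal E),\qquad
\tilde m=\frac{\delta\ell^L}{\delta u}(\tilde u)+O(\mathcal E).
\]
The system (\ref{closed}) is the EP system of $\ell^L$. Its solutions
satisfy Hamilton's principle
$\delta\int\ell^L(\dot gg^{-1})\,dt=0$.
\end{corollary}

\begin{rem}[Comparison with the LAEP theorem]
The mean momentum in Holm [2001a] is
$\overline{(\delta\ell/\delta u^\xi)\cdot T\Xi}$, which is the average
of $\Xi^{-1}\cdot m$. By {\bf i} this is $\tilde m$, and it satisfies
Kelvin's theorem exactly. Part {\bf ii} supplies the missing relation
between this momentum and the velocity that transports it.
\end{rem}

\subsection{Estimates for the Lie series}

The next lemma is a form of the Neishtadt-Sim\'o theorem. Its
truncation argument follows Benettin and Giorgilli [1994]. We prove it
because we need its Lie algebraic form and its dependence on $\rho$.

For a holomorphic vector field
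$\mathsf U=\sum_j\mathsf U^{(j)}e^{ij\cdot\theta}$ on a ball in any
complex Banach space, set
\[
\|\mathsf U\|_{\rho,\sigma}
=\sum_j e^{\sigma|j|}\sup_{B_\rho}\|\mathsf U^{(j)}\| .
\]
Parameters such as $m_0$ may be included in the supremum. Define also
the formal series
$\mathsf I=\sum\epsilon^k\mathsf I_k
=\exp(-\ad_{\mathsf W})\overline{\mathsf Y}$.

\begin{lemma}\label{nf}
Let $\|\mathsf X\|_{\rho,\sigma}\le M$ and $\mu=\epsilon M/\rho$. The
following hold with constants depending only on $\sigma,\kappa,\tau$.
\begin{enumerate}
\item[(a)] For $k\ge1$,
\[
\|\mathsf Y_k\|_{\rho/2,\sigma/2},\ \|\mathsf I_k\|_{\rho/2,\sigma/2}
\le3M\big(C_1k^{1+\tau}M/\rho\big)^k .
\]
\item[(b)] $\mathsf I_0=\overline{\mathsf X}$ and
$\partial_\nu\mathsf I_{k+1}+[\mathsf X,\mathsf I_k]=0$.
\item[(c)] For small $\mu$ there is $N\asymp\mu^{-1/(1+\tau)}$ such
that $\|\mathsf Z-\overline{\mathsf X}\|\le CM\mu$ and
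$\|\mathsf W^N\|\le C\epsilon M$ on $B_{\rho/2}$, for real $\theta$.
The substitution $z=\Psi(\tilde z)$ transforms $\dot z=\mathsf X$ into
$\dot{\tilde z}=\tilde{\mathsf X}$, where on $B_{\rho/4}$
\[
\|\tilde{\mathsf X}-\mathsf Z\|\le CM2^{-N},\qquad \|D\Psi\|\le2 .
\]
\end{enumerate}
\end{lemma}

\Proof
(a) Fix $K\ge1$. For $0\le k\le K$, let $|\cdot|_k$ be the norm with
radii $(1-k/2K)(\rho,\sigma)$. Cauchy's estimate and the inequality
$|j|^\tau e^{-\sigma|j|/2K}\le CK^\tau$ give
\[
\big|[\partial_\nu^{-1}\mathsf U,\mathsf V]\big|_{i+l+1}
\le\Lambda\,|\mathsf U|_i\,|\mathsf V|_l,\qquad
\Lambda=C_0K^{1+\tau}/\rho,
\]
whenever $i+l+1\le K$. Put $x=1/(8\Lambda M)$ and
$y_k=\sum_{i\le k}x^i|\mathsf Y_i|_i$, so that $y_0\le M$. If
$y_k\le2M$, then (\ref{rec}) yields
\[
y_{k+1}\le M+\sum_{p\ge1}(x\Lambda y_k)^p
\Big(\frac{M}{p!}+\frac{y_k}{(p+1)!}\Big)
\le M+2M\sum_{p\ge1}4^{-p}\le2M .
\]
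Thus $y_K\le2M$. In the same way,
$\sum_{i\le K}x^i|\mathsf I_i|_i\le2Me^{1/4}\le3M$. The coefficients do
not depend on $K$, so the terms $i=K$ prove (a) with $C_1=8C_0$.

(b) Since $[\mathsf W,\partial_\nu]=-\partial_\nu\mathsf W$, the
recursion (\ref{rec}) says that
\[
\exp(\ad_{\mathsf W})(\partial_\nu+\epsilon\mathsf X)
=\partial_\nu+\epsilon\overline{\mathsf Y}.
\]
The right side commutes with $\overline{\mathsf Y}$. Hence
$\partial_\nu+\epsilon\mathsf X$ commutes with $\mathsf I$.

(c) Let $\epsilon_N=\rho/(2C_1N^{1+\tau}M)$, and take the largest $N$
with $\epsilon\le\epsilon_N/2$. Replace $\epsilon$ by a complex number
$\zeta$ with $|\zeta|\le\epsilon_N$. By (a),
$\|\mathsf Y^N\|_{\rho/2,\sigma/2}\le4M$. So for real $\theta$ we have
$\|\mathsf W^N\|\le C|\zeta|M\le\rho/100$ on $B_{\rho/2}$, because $N$
is large. For $|r|\le1$ the flow $\Psi^r$ therefore maps $B_{\rho/4}$
into $B_{\rho/3}$, and $\|(D\Psi^r)^{\pm1}\|\le2$.

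Variation of constants gives
$(D\Psi)^{-1}\partial_\nu\Psi
=\int_0^1(\Psi^r)^*\partial_\nu\mathsf W^N dr$. Hence
\[
\tilde{\mathsf X}=\Psi^*\mathsf X
-\int_0^1(\Psi^r)^*(\mathsf Y^N-\mathsf Z)\,dr .
\]
Thus $\tilde{\mathsf X}-\mathsf Z$ is holomorphic in $\zeta$ and
bounded by $CM$. Expanding the pullbacks by Taylor's formula in $r$ and
using (\ref{rec}) shows that it is $O(\zeta^{N+1})$. The Schwarz lemma
bounds it by $CM2^{-N}$ at $\zeta=\epsilon$. Finally, (a) gives
\[
\|\mathsf Z-\overline{\mathsf X}\|
\le3MC_1\mu\sum_{k\ge1}k^{1+\tau}2^{1-k}.
\]
\QED

\subsection{Proof of the Closed LAEP Theorem}

By (A3), the norm $\|\mathsf X\|_{\rho,\sigma}$ is finite uniformly on
each complex ball of parameters $m_0$. Each $\mathsf Y_k$ is built from
$\mathsf X$ by brackets, integrals over $\theta$, and Fourier sums.
These converge uniformly on complex neighborhoods, so their derivatives
converge as well. The conditions (\ref{field}) are linear and of first
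order. Hence Lemma \ref{alg} shows that $\mathsf Y_k$ is an EP field
for real $\theta$, defined on all of $G\times\g^*$ by relabeling. The
same holds for $\mathsf I_k$, $\mathsf Z$ and $\mathsf W^N$.

Apply Lemma \ref{nf}(c) in $E_{\mathbb C}\times\mathbb C$ with
$\|m_0\|<3b^2R$. This gives the $O(\epsilon)$ bounds. The field
$\mathsf W^N$ is tangent to $G\times\mathbb R$, and $G\cap B_\rho$ is
closed in $B_\rho$. So its flow stays in $G\times\mathbb R$, and
$\Xi\in G$.

To prove {\bf i}, flow backward for unit time from $\id$ along
$\mathsf W^N(\cdot,m,\theta)$, reaching $k\in G\cap B_\rho$. Put
$\tilde g=kg$ and $\tilde m=k\cdot m$, so that $\|\tilde m\|\le bR$. By
relabeling invariance, $\tilde g$ is also the backward image of $g$
under the flow of $\mathsf W^N(\cdot,m_0,\theta)$. It is therefore
smooth in $t$. A second use of the invariance gives
\[
(g,w)=\Psi(\tilde g,\tilde w;m_0,\theta)
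=\big(\Xi(\tilde m,\theta)\tilde g,\ \tilde w+S(\tilde m,\theta)\big).
\]

At any given instant, relabel so that $\tilde g=\id$ and
$m_0=\tilde m$. Lemma \ref{nf}(c) then says that
\[
(\tilde u,\dot{\tilde w})=\mathsf Z(\id,\tilde m)+O(\mathcal E).
\]
The first component is {\bf ii}. The second gives {\bf iii}, because
$\ell=\dot w=\dot{\tilde w}+dS/dt$ and
$\lambda^L=\langle m,\delta h^L/\delta m\rangle-h^L$.

For {\bf iv}, note that (\ref{closed}) is the smooth differential
equation $\dot g^L=Z(g^L,m_0)$ on $G$. Let
$D(t)=\|g^L\tilde g^{-1}-\id\|$, which is unchanged by relabeling.
Suppose that $D(t_0)\le\rho/8$, and relabel so that
$\tilde g(t_0)=\id$. Both curves have bounded speed while they lie in
$B_{\rho/4}$. Hence $g^L$ continues to exist, and both stay there, for
a fixed time $T_0$ (or until $T$). On this ball $Z$ is Lipschitz and
$\dot{\tilde g}=Z(\tilde g,m_0)+O(\mathcal E)$. Gronwall's inequality
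gives
\[
D(t)\le C\big(D(t_0)+\mathcal E\big),\qquad t_0\le t\le t_0+T_0 .
\]
By iteration, $D(t)\le Ce^{Ct}\mathcal E$ as long as this bound is less
than $\rho/8$. Decreasing $c$ gives the first estimate in {\bf iv}. The
second follows from $\|D\Psi\|\le2$, after relabeling so that
$\tilde g(t)=\id$.
\QED

\noindent{\bf Proof of Corollary \ref{lag}.}
By Cauchy's estimate, $\delta h^L/\delta m$ is $O(\epsilon)$-close in
$C^1$ to an affine isomorphism on $\|m\|<2b^2R$. It is therefore a
diffeomorphism onto its image, with Lipschitz inverse. By {\bf ii},
this image contains $\tilde u$. Put
$\ell^L(u)=\langle m,u\rangle-h^L(m)$ at $u=\delta h^L/\delta m$. Then
$\delta\ell^L/\delta u=m$, and the estimates follow from {\bf ii} and
{\bf iii}.

By (\ref{ham}), solutions of (\ref{closed}) are critical for
$\int\big(\langle m,u\rangle-h^L(m)\big)dt$, where $m=g\cdot m_0$. The
integrand is stationary in $m_0$ exactly when $u=\delta h^L/\delta m$,
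and there it equals $\ell^L(u)$. This gives Hamilton's principle.
\QED

\section{Application of the closed LAEP theorem to incompressible
fluids}\label{sec4}

\subsection{Euler's equations with oscillating coefficients}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Assume it
has a defining function $\varrho$ that is real analytic near
$\overline\Omega$, with $\nabla\varrho\ne0$ on $\partial\Omega$.
Consider
\begin{equation}\label{fluid}
\ell(u,\theta)=\int_\Omega
\Big(\frac12\,u\cdot\gamma(x,\theta)u+A(x,\theta)\cdot u\Big)d^nx .
\end{equation}
The symmetric positive definite matrix $\gamma$ and the vector $A$ are
real analytic near $\overline\Omega\times\mathbb T^d$. They may depend
on $\epsilon$, provided they are uniformly bounded on a fixed complex
neighborhood and $\gamma$ is uniformly positive at real points.

Fix an integer $s>n/2+1$ and let $E=H^s(\Omega,\mathbb R^n)$. Let $G$
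be the group of volume preserving $H^s$ diffeomorphisms. Then $\g$
consists of the divergence free $H^s$ fields tangent to
$\partial\Omega$. We identify vectors with one-forms and take
$\g^*=\g$, with the $L^2$ pairing. If $P$ is the Leray projector, then
$g\cdot m=P(g^{-1})^*m$. The Legendre transform is
\[
m=P(\gamma u+A),\qquad u=K_\theta(m-PA),\qquad
h=\tfrac12\langle m-PA,K_\theta(m-PA)\rangle,
\]
where $K_\theta$ is the inverse of $P\gamma$ on divergence free tangent
fields. Motions solve $\partial_tm+P(i_u\dd m)=0$.

\begin{theorem}\label{euler}
Assumptions (A1)--(A3) hold for (\ref{fluid}). Hence, under (A4),
Theorem \ref{main} applies to its $H^s$ solutions, with errors measured
in $H^s$.
\end{theorem}

\Proof
Assumption (A1) is proved in Ebin and Marsden [1970]. We use the Hodge
estimate (Schwarz [1995])
\begin{equation}\label{hodge}
\|v\|_{H^s}\le C\big(\|\dd(\gamma v)\|_{H^{s-1}}+\|\dv v\|_{H^{s-1}}
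+\|v\cdot\nabla\varrho\|_{H^{s-1/2}(\partial\Omega)}+\|v\|_{L^2}\big),
\end{equation}
which holds whenever its right side is finite. It shows that $K_\theta$
preserves $H^s$. Also,
$\dd(g\cdot m)=(g^{-1})^*\dd m$ is continuous in $H^{s-1}$, so
(\ref{hodge}) with $\gamma=1$ shows that the action is continuous in
$H^s$. The form $\Theta=\int m_0\cdot(\nabla g)^{-1}V$ is smooth. This
proves (A2).

{\it Holomorphic extension.} Let $e_k$ be an $L^2$-orthonormal basis of
the finite dimensional space of closed elements of $\g$. Put
$v=X(g,m_0,\theta)=u\circ g$. Kelvin's theorem says that
$\nabla g^T(\gamma(g)v+A(g))-m_0$ is a gradient. Therefore
\begin{equation}\label{system}
\begin{aligned}
\dd\big(\gamma_{ij}(g)v^j\big)\wedge\dd g^i
&=\dd m_0-\dd\big(A_i(g)\big)\wedge\dd g^i,\\
\mathrm{tr}\,(\nabla v\ \mathrm{adj}\nabla g)&=0,\\
v\cdot(\nabla\varrho)(g)\,\big|_{\partial\Omega}&=0,\\
\big\langle\nabla g^T\gamma(g)v,e_k\big\rangle
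&=\big\langle m_0-\nabla g^TA(g),e_k\big\rangle .
\end{aligned}
\end{equation}
Write this as $\mathcal D(g,\theta)v=y(g,m_0,\theta)$. The four lines
take values in $H^{s-1}$, $H^{s-1}$, $H^{s-1/2}(\partial\Omega)$ and a
finite dimensional space. Both $H^s$ and $H^{s-1}$ are algebras. Taylor
expansion in $g-\id$ thus makes $\mathcal D$ and $y$ holomorphic for
complex $g$ near $\id$ and $\theta$ in a strip. Moreover, $y$ is affine
in $m_0$.

For real $\theta$ the operator $\mathcal D(\id,\theta)$ is injective.
Indeed, if it annihilates $v$, then $v\in\g$, while $P\gamma v$ is
closed and orthogonal to every $e_k$. So $P\gamma v=0$ and
$\int v\cdot\gamma v=0$. By (\ref{hodge}) and Rellich's theorem,
$\mathcal D(\id,\theta)$ is bounded below. The bound is uniform, since
the matrices $\gamma(\cdot,\theta)$ lie in a compact set of positive
matrices in $C^s(\overline\Omega)$.

Let $\mathcal D^T$ be the real Hilbert space adjoint, extended complex
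linearly. Then $\mathcal D^T\mathcal D$ has a bounded inverse on a
complex neighborhood of $\{\id\}\times\mathbb T^d$. The required
extension is
\[
X=(\mathcal D^T\mathcal D)^{-1}\mathcal D^Ty,\qquad
\lambda=\int_\Omega\Big(\frac12X\cdot\gamma(g)X+A(g)\cdot X\Big)d^nx .
\]
It agrees with the true field on $G$, because the true field solves
(\ref{system}). By relabeling, that field is smooth on all of
$G\times\g^*$.

{\it The variational condition.} It suffices to check (\ref{ham}) at
$(\id,m)$. There
\[
\dd\Theta\big((V_1,m_1),(V_2,m_2)\big)
=\langle m_1,V_2\rangle-\langle m_2,V_1\rangle
+\langle m,[V_1,V_2]\rangle .
\]
Integration by parts gives
$\langle m,[V_1,V_2]\rangle=-\int\dd m(V_1,V_2)$. As a map into $L^2$,
$g\cdot m$ has derivative $m'-P(i_V\dd m)$ in the direction $(V,m')$.
Since $h$ is smooth on $L^2$, the derivative of $h(g\cdot m)$ is
\[
\langle m',u\rangle+\langle m,[V,u]\rangle
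=-\dd\Theta\big((u,0),(V,m')\big).
\]
This is (\ref{ham}).
\QED

The same computation identifies the bracket in Lemma \ref{alg} as
\begin{equation}\label{lp}
\{f,f'\}=\Big\langle m,\Big[\frac{\delta f}{\delta m},
\frac{\delta f'}{\delta m}\Big]\Big\rangle
=-\int_\Omega\dd m\Big(\frac{\delta f}{\delta m},
\frac{\delta f'}{\delta m}\Big)d^nx .
\end{equation}

\begin{rem}[Advected quantities]
Boussinesq stratification is included as follows. Add
$\int a\,\Pi(x,\theta)$ to $h$, with $a\in H^s$ advected and $\Pi$
analytic. Use the semidirect product
\begin{align*}
(g_1,\beta_1)(g_2,\beta_2)&=(g_1g_2,\ \beta_1\circ g_2+\beta_2),\\
(g,\beta)\cdot(m,a)&=\big(g\cdot(m+P\beta\,\dd a),\ a\circ g^{-1}\big),
\end{align*}
where $\beta\in H^s$. The embedding $(g,\beta)\mapsto(g,\beta,1)$ makes
right multiplication linear. By (\ref{hodge}), $P\beta\,\dd a$ is
bounded and bilinear in $H^s$. So the equations
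\[
\dot g=X(g,m_0+P\beta\,\dd a_0,\theta),\qquad \dot\beta=\Pi(g,\theta)
\]
have holomorphic right sides, and $\lambda$ is given by the same
formula as before. The form $\Theta$ gains
$\int\big(\beta\nabla a_0\cdot(\nabla g)^{-1}V+a_0\beta'\big)$. At the
identity, both sides of (\ref{ham}) gain
$\int(\Pi\,V\cdot\nabla a-\beta'u\cdot\nabla a-a'\Pi)$. Thus Theorem
\ref{main} applies. With $u^L=\delta h^L/\delta m$, its closed
equations are
\[
(\partial_t+\pounds_{u^L})m^L
=\frac{\delta h^L}{\delta a}\,\dd a^L-\dd\pi,
\qquad(\partial_t+\pounds_{u^L})a^L=0 .
\]
\end{rem}

\subsection{The closed equations for a vibrating container}

Let an ideal fluid fill $\Phi(\Omega,\theta(t))$, where $\Phi$
preserves volume and
\[
\Phi=x+\delta\,\xi(x,\theta)+\delta^2\xi_2(x,\theta,\delta),\qquad
\xi=\nabla\phi,\qquad\epsilon=\delta^2 .
\]
Assume that $\phi$ and $\xi_2$ are analytic near
$\overline\Omega\times\mathbb T^d$, with bounds uniform in $\delta$. An
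example is the time-$\delta$ flow of $\nabla\phi$, with $\phi$
harmonic. This is the CL scaling, in which the ratio of vorticity to
wall frequency is $O(\delta^2)$.

The physical flow map is $\Phi\circ g$ with $g\in G$. Its kinetic
energy is
$\frac12\int|\nabla\Phi\,u+\epsilon^{-1}\partial_\nu\Phi|^2$. Up to a
function of $\theta$, this equals (\ref{fluid}) with
\begin{align*}
\gamma&=\nabla\Phi^T\nabla\Phi=1+O(\delta),\\
A&=\delta^{-2}\nabla\Phi^T\partial_\nu\Phi
-\delta^{-1}\nabla\partial_\nu\phi
=\partial_\nu\xi_2+\nabla\xi^T\partial_\nu\xi+O(\delta).
\end{align*}
The large gradient subtracted here does not contribute, since
$u\in\g$. Because $\nabla\xi$ is symmetric,
$\overline A=-u_S+O(\delta)$, where
$u_S=\overline{(\xi\cdot\nabla)\partial_\nu\xi}$ is the Stokes drift.
Also $\overline{K_\theta}=1+O(\delta)$ on $\g$, so Corollary \ref{lag}
applies. We have proved the following.

\begin{corollary}[CL theory to exponential accuracy]
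Theorem \ref{main} and Corollary \ref{lag} hold for $H^s$ Euler flow in
the vibrating container, with
$\mathcal E=\exp(-c\,\delta^{-2/(1+\tau)})$ and
\[
\ell^L(u)=\int_\Omega\Big(\frac12|u|^2-u_S\cdot u\Big)d^nx
+\mathrm{const}+O(\delta).
\]
The closed mean equations and their Kelvin theorem are
\[
\Big(\frac{\partial}{\partial t}+\pounds_{u^L}\Big)
\frac{\delta\ell^L}{\delta u}=-\dd\pi,\qquad
\dv u^L=0,\qquad
\frac{d}{dt}\oint_{c(u^L)}\frac{\delta\ell^L}{\delta u}=0 .
\]
\end{corollary}

\subsection{Optimality of the closure error}

Suppose there are integers $q\to\infty$ and vectors $j\in\mathbb Z^d$
with
\begin{equation}\label{dir}
|j|\le q,\qquad 0<j\cdot\nu\le Cq^{-\tau}.
\end{equation}
This holds in the periodic case. By Dirichlet's theorem it holds
whenever (A4) is satisfied with $\tau=d-1$.

\begin{theorem}\label{sharp}
Under (\ref{dir}), there are a sequence $\epsilon\to0$ and Lagrangians
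(\ref{fluid}) on the unit disc, with uniform analytic bounds, whose
motions with $m=0$ have the following property. Let
$g(t)=\Xi(t)\tilde g(t)$, $t\ge0$, be any $C^1$ factorization in $G$
with $|\Xi-x|\le1$, and let $U\in\g$ be any steady field. If
$\Xi^{\pm1}$ and $U$ have Lipschitz constants at most $L$, then
\[
\sup_{x,t}|\tilde u-U|\ge
c_L\exp\big(-C\epsilon^{-1/(1+\tau)}\big).
\]
\end{theorem}

When $m=0$, Kelvin's theorem forces $\tilde m=0$, so any autonomous
closure predicts a steady mean velocity. Hence the exponent in Theorem
\ref{main} is optimal for the class (\ref{fluid}), and exact closure is
impossible in general. We do not claim this for the subclass of
containers.

\medskip
\Proof
Take $\epsilon=j\cdot\nu/q$, so that
$q\le C\epsilon^{-1/(1+\tau)}$. Let $\theta_0=0$, $a=e^{-2q}$,
$\gamma=1$ and $A=-\nabla^\perp\psi$, where
\[
\psi=\tfrac12(|x|^2-1)
\Big(1+a\,\mathrm{Im}\big((x_1+ix_2)^qe^{-ij\cdot\theta}\big)\Big).
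\]
These data are uniformly bounded on the complex set
$|x_1\pm ix_2|<2$, $|\mathrm{Im}\,\theta|_\infty<1$. For $m=0$ we have
$u=\nabla^\perp\psi$. The polar angle of a wall particle then obeys
\[
\dot\varphi=1+a\sin q(\varphi-t).
\]

Let $\eta=\sup|\tilde u-U|$, which we may assume small in terms of $L$.
The angle $y$ of the corresponding mean particle satisfies
$|\dot y-v(y)|\le\eta$, where $v$ is the tangential component of $U$.
Also $|y-\varphi|\le\pi/3$ and $\dot\varphi\ge1/2$. So every mean wall
particle advances by at least $1/2$ in time $6$. Gronwall's inequality
then forces $v\ge c_L>0$ on the whole circle. Since $U$ has zero
integral, $v\le2L$. Thus $\chi=\int dy/v$ is a bi-Lipschitz coordinate,
and $\dot\chi=1+O(\eta)$.

Now $z=q(\varphi-t)$ satisfies $\dot z=qa\sin z$. Consider the
particles starting at $z=\pi/2$ and $z=\pi$. Their angular separation
is initially $\pi/2q$, and is at most $(\pi/2q)e^{-2qat/\pi}$ at time
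$t$. Their separation in $\chi$ is comparable to this, with constants
depending on $L$. It therefore falls by at least $c_L/q$ within a time
$C_L/(qa)$. Its rate of change is $O(\eta)$, so $\eta\ge c_La$.
\QED

\subsection{Long-time conservation of the mean energy in two
dimensions}

Theorem \ref{main} requires a Sobolev bound, which need not persist
over exponentially long times. For $n=2$, the averaged energy can be
controlled using only the maximum of the vorticity $\omega=\curl m$.

\begin{theorem}\label{energy}
Let $n=2$ and assume (A4). Let $m(t)$ be a weak solution for
(\ref{fluid}) with $\|\omega(t)\|_\infty+\|m(t)\|_{L^2}\le R$. Then,
for small $\epsilon$,
\[
\big|\overline h(m(t))-\overline h(m(0))\big|\le C\epsilon
\qquad\hbox{for}\quad
0\le t\le\exp\big(c\,\epsilon^{-1/(2+\tau)}\big).
\]
The constants depend on the solution only through $R$.
\end{theorem}

The hypothesis restricts only the initial data. Indeed,
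$\|\omega\|_\infty$ and the boundary circulations are conserved, and
together they bound $\|m\|_{L^2}$. For a periodically vibrating
container, the CL energy $\frac12\|m+Pu_S\|_{L^2}^2$ thus changes by
$O(\delta)$ over $\exp(c/\delta)$ periods.

This is a fluid analog of the slow heating of driven quantum lattices
in Mori, Kuwahara and Saito [2016]. The loss in the exponent parallels
the Gevrey regularity of particle paths for bounded vorticity in
Gamblin [1994]. We do not know whether the exponent is optimal.

Let $\mathcal C^\alpha$ be the space of restrictions to $\Omega$ of
$B^\alpha_{\infty,\infty}(\mathbb R^2)$. Its norm $\|\cdot\|_\alpha$ is
induced by the Littlewood-Paley norm
$\sup_i2^{i\alpha}\|\Delta_if\|_\infty$. Uniformly for
$0<\alpha\le1/4$,
\begin{equation}\label{besov}
\begin{gathered}
\|f\|_\infty\le C\alpha^{-1}\|f\|_\alpha,\qquad
\|f\|_\alpha\le C\|f\|_\infty^{1-\alpha}\|f\|_{C^1}^\alpha,\\
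\|ff'\|_\alpha\le C\alpha^{-1}\|f\|_\alpha\|f'\|_\alpha,\qquad
\|ff'\|_{1+\alpha}\le C\|f\|_{1+\alpha}\|f'\|_{1+\alpha}.
\end{gathered}
\end{equation}
The factor $\alpha^{-1}$ comes from $\sum_i2^{-i\alpha}$. In the third
estimate it occurs once in each of the three terms of Bony's
decomposition, see Bahouri, Chemin and Danchin [2011].

\begin{lemma}\label{holder}
Let $m\in\g^*$ satisfy $\|\curl m\|_\alpha+\|m\|_{L^2}\le R_1$. Then
$\mathsf X(\cdot,m,\cdot)$ extends holomorphically to the ball of
radius $c\alpha$ about $\id$ in $\mathcal C^{1+\alpha}$, times a strip
in $\theta$. The constant $c$, the strip and the bound of the extension
are independent of $\alpha\in(0,1/4]$.
\end{lemma}

\Proof
Add an unknown constant to the left side of the second line of
(\ref{system}), and call the resulting operator $\mathcal D^+$. It maps
$\mathcal C^{1+\alpha}\times\mathbb C$ to the product of
$\mathcal C^\alpha$, $\mathcal C^\alpha$,
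$\mathcal C^{1+\alpha}(\partial\Omega)$ and a finite dimensional space.

We first show that $\mathcal D^+(\id,\theta)$ is invertible for real
$\theta$ and $\alpha=\pm1/2$. On its kernel the added constant vanishes
by the divergence theorem, and injectivity follows as before. For
surjectivity, put
\[
v=\nabla^\perp\psi+\gamma^{-1}\nabla p+\sum_kc_kK_\theta e_k .
\]
The first line of (\ref{system}) becomes an elliptic Dirichlet problem
for $\psi$, with $\psi|_{\partial\Omega}=0$. The next two become a
conormal problem for $p$, whose solvability condition fixes the added
constant. The last line fixes the $c_k$. For $\alpha=1/2$ use the
$C^{2,1/2}$ Schauder theory. For $\alpha=-1/2$ the interior data are
divergences of $C^{1/2}$ fields, and the $C^{1,1/2}$ theory applies.
For both, see Gilbarg and Trudinger [2001] and Lieberman [2013].

Real interpolation, using the extension operator of Rychkov [1999], now
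bounds the inverse uniformly for $|\alpha|\le1/4$. In two dimensions,
the first two lines of (\ref{system}) contain products of only two
differentiated factors. So (\ref{besov}) gives
\[
\|\mathcal D^+(g,\theta)-\mathcal D^+(\id,\mathrm{Re}\,\theta)\|
\le C\big(\alpha^{-1}\|g-\id\|_{1+\alpha}+|\mathrm{Im}\,\theta|\big).
\]
It also gives $\|y\|\le C$ when $\|g-\id\|_{1+\alpha}\le c\alpha$. By a
Neumann series, $(\mathcal D^+)^{-1}y$ is bounded and holomorphic on
the stated domain. Its first component extends $X$, and the formula for
$\lambda$ is unchanged.
\QED

\noindent{\bf Proof of Theorem \ref{energy}.}
{\it Smoothing.} Let $N$ be a large integer, and put $\alpha=1/N$ and
$r=e^{-N}$. Each divergence free tangent field splits orthogonally as
$\nabla^\perp\psi+\sum c_ke_k$ with $\psi\in H^1_0$. Define $J$ by
replacing $\psi$ with $\exp(r^2\Delta)\psi$, where $\Delta$ is the
Dirichlet Laplacian. Then $J$ is self-adjoint in $L^2$, and the
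spectral theorem gives
\begin{equation}\label{J}
\|Jv-v\|_{L^2}\le r\,\|\curl v\|_{L^2}.
\end{equation}
The maximum principle and the gradient bound for the heat equation give
$\|\curl Jm\|_\infty\le R$ and $\|\nabla\curl Jm\|_\infty\le CR/r$. By
(\ref{besov}), $\|\curl Jm\|_\alpha\le Cr^{-\alpha}R=CeR$.

{\it An approximate invariant.} By Lemma \ref{holder}, we may apply
Lemma \ref{nf}(a) in $\mathcal C^{1+\alpha}$, with $m_0=Jm$,
$\rho=c/N$ and $M=C$. The resulting $\mathsf I_k$ agree on $G$ near
$\id$ with those constructed in $H^s$. This is because $H^s$ embeds in
$\mathcal C^{1+\alpha}$, and brackets of fields tangent to $G$ depend
only on their restrictions to $G$. Thus
\begin{equation}\label{Ik}
\epsilon^k\|\mathsf I_k(\id,Jm,\theta)\|_{1+\alpha}
\le C\big(C_2\,\epsilon Nk^{1+\tau}\big)^k,\qquad k\ge1,
\end{equation}
with constants independent of $N$. Choose the largest $N$ with
$C_2\epsilon N^{2+\tau}\le1/e$. Then (\ref{Ik}) is at most $Ce^{-k}$
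for $k\le N$.

Let $f_k$ be the Hamiltonian of $\mathsf I_k$, and put
$F=\sum_{k\le N}\epsilon^kf_k$. Let $\eta$ and $u_J$ be the values of
$\delta F/\delta m$ and $\delta h/\delta m$ at $Jm$. Both are bounded
in $\mathcal C^{1+\alpha}$, so their gradients are $O(N)$ in
$L^\infty$. Lemma \ref{nf}(b), together with (\ref{lp}) and (\ref{Ik}),
shows that at $Jm$
\[
\epsilon^{-1}\partial_\nu F+\{h,F\}=\epsilon^N\{h,f_N\}=O(e^{-N}).
\]

{\it Its rate of change.} Since $\partial_tm=-P(i_u\dd m)$ is bounded
in $L^2$, the curve $Jm(t)$ is Lipschitz in $H^s$. For almost every
$t$,
\[
\frac{d}{dt}F(Jm,\theta)
=\epsilon^{-1}\partial_\nu F-\int_\Omega\dd m(u,J\eta)\,d^2x .
\]
In the integral replace $J\eta$ by $\eta$, and then $u$ by $u_J$. By
(\ref{J}) and $\|\omega\|_\infty\le R$, this costs $O(Nr)$. The last
term becomes $\langle m,[u_J,\eta]\rangle$. Replacing $m$ by $Jm$ costs
another $O(Nr)$ and yields $\{h,F\}(Jm)$. Hence
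\[
\Big|\frac{d}{dt}F(Jm,\theta)\Big|\le CNe^{-N}.
\]

{\it Comparison with the energy.} We have $f_0=\overline h$, and
$\overline h(Jm)-\overline h(m)=O(r)$ by (\ref{J}). Next,
\[
f_1=\tfrac12\overline{\{\partial_\nu^{-1}h,h\}}
-\{\partial_\nu^{-1}h,\overline h\}
\]
is $O(1)$ at $Jm$, by the second formula in (\ref{lp}). By (\ref{Ik}),
the remaining terms sum to $O(\epsilon^2N^2)=O(\epsilon)$. Therefore
$F(Jm,\theta)=\overline h(m)+O(\epsilon)$. Integration over
$0\le t\le e^{N/2}$ completes the proof, since
$N\ge c\,\epsilon^{-1/(2+\tau)}$.
\QED

\section*{References}
\begin{description}

\item Andrews, D G and McIntyre, M E (1978) An exact theory of
nonlinear waves on a Lagrangian-mean flow. {\it J. Fluid Mech.}
{\bf 89} 609--646.

\item Bahouri, H, Chemin, J-Y and Danchin, R (2011) {\it Fourier
Analysis and Nonlinear Partial Differential Equations.} Springer.

\item Benettin, G and Giorgilli, A (1994) On the Hamiltonian
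interpolation of near-to-the-identity symplectic mappings with
application to symplectic integration algorithms. {\it J. Stat. Phys.}
{\bf 74} 1117--1143.

\item Besse, N and Frisch, U (2017) A constructive approach to
regularity of Lagrangian trajectories for incompressible Euler flow in
a bounded domain. {\it Commun. Math. Phys.} {\bf 351} 689--707.

\item Burby, J W and Ruiz, D E (2020) Variational nonlinear WKB in the
Eulerian frame. {\it J. Math. Phys.} {\bf 61} 053101.

\item Castella, F, Chartier, P, M\'ehats, F and Murua, A (2015)
Stroboscopic averaging for the nonlinear Schr\"odinger equation.
{\it Found. Comput. Math.} {\bf 15} 519--559.

\item Craik, A D D and Leibovich, S (1976) A rational model for
Langmuir circulations. {\it J. Fluid Mech.} {\bf 73} 401--426.

\item Diamantakis, T, Hu, R and Leahy, J-M (2024) Variational closures
for composite homogenised fluid flows. arXiv:2409.10408.

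\item Ebin, D G and Marsden, J E (1970) Groups of diffeomorphisms and
the motion of an incompressible fluid. {\it Ann. of Math.} {\bf 92}
102--163.

\item Gamblin, P (1994) Syst\`eme d'Euler incompressible et
r\'egularit\'e microlocale analytique. {\it Ann. Inst. Fourier}
{\bf 44} 1449--1475.

\item Gilbarg, D and Trudinger, N S (2001) {\it Elliptic Partial
Differential Equations of Second Order.} Springer.

\item Gilbert, A D and Vanneste, J (2018) Geometric generalised
Lagrangian-mean theories. {\it J. Fluid Mech.} {\bf 839} 95--134.

\item Gilbert, A D and Vanneste, J (2025) Geometric approaches to
Lagrangian averaging. {\it Annu. Rev. Fluid Mech.} {\bf 57};
arXiv:2405.04394.

\item Glass, O, Sueur, F and Takahashi, T (2012) Smoothness of the
motion of a rigid body immersed in an incompressible perfect fluid.
{\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 45} 1--51.

\item Holm, D D (1996) The ideal Craik-Leibovich equations.
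{\it Physica D} {\bf 98} 415--441.

\item Holm, D D (2001a) Variational principles for Lagrangian averaged
fluid dynamics. arXiv:nlin/0103043.

\item Holm, D D (2001b) Variational principles of Lagrangian averaged
fluid dynamics. arXiv:nlin/0103048.

\item Holm, D D, Marsden, J E and Ratiu, T S (1998) The
Euler-Poincar\'e equations and semidirect products with applications to
continuum theories. {\it Adv. in Math.} {\bf 137} 1--81.

\item Lieberman, G M (2013) {\it Oblique Derivative Problems for
Elliptic Equations.} World Scientific.

\item Marsden, J E and Shkoller, S (2003) The anisotropic Lagrangian
averaged Euler and Navier-Stokes equations. {\it Arch. Ration. Mech.
Anal.} {\bf 166} 27--46.

\item Matthies, K and Scheel, A (2003) Exponential averaging for
Hamiltonian evolution equations. {\it Trans. Amer. Math. Soc.}
{\bf 355} 747--773.

\item Minz, A, Baker, L E and Vanneste, J (2026) Volume-preserving
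Lagrangian averaging using polar factorization. arXiv:2608.16862.

\item Mori, T, Kuwahara, T and Saito, K (2016) Rigorous bound on energy
absorption and generic relaxation in periodically driven quantum
systems. {\it Phys. Rev. Lett.} {\bf 116} 120401.

\item Neishtadt, A I (1984) The separation of motions in systems with
rapidly rotating phase. {\it J. Appl. Math. Mech.} {\bf 48} 133--139.

\item Oliver, M and Vasylkevych, S (2019) Geodesic motion on groups of
diffeomorphisms with $H^1$ metric as geometric generalised Lagrangian
mean theory. {\it Geophys. Astrophys. Fluid Dyn.} {\bf 113};
arXiv:1810.01377.

\item Rychkov, V S (1999) On restrictions and extensions of the Besov
and Triebel-Lizorkin spaces with respect to Lipschitz domains.
{\it J. London Math. Soc.} {\bf 60} 237--257.

\item Schwarz, G (1995) {\it Hodge Decomposition: A Method for Solving
Boundary Value Problems.} Lecture Notes in Math. {\bf 1607}, Springer.

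\item Serfati, P (1995) Structures holomorphes \`a faible
r\'egularit\'e spatiale en m\'ecanique des fluides. {\it J. Math. Pures
Appl.} {\bf 74} 95--104.

\item Shnirelman, A (2012) On the analyticity of particle trajectories
in the ideal incompressible fluid. arXiv:1205.5837.

\item Sim\'o, C (1994) Averaging under fast quasiperiodic forcing. In
{\it Hamiltonian Mechanics}, ed. J Seimenis, Plenum, 13--34.

\item Soward, A M and Roberts, P H (2010) The hybrid Euler-Lagrange
procedure using an extension of Moffatt's method. {\it J. Fluid Mech.}
{\bf 661} 45--72.

\item Vanneste, J and Young, W R (2026) A consistent phase-averaged
model of the interactions between surface gravity waves and currents.
arXiv:2602.21976.

\item Vladimirov, V A, Proctor, M R E and Hughes, D W (2015) Vortex
dynamics of oscillating flows. {\it Arnold Math. J.} {\bf 1} 113--126.

\item Yang, C (2016) Multiscale method, central extensions and a
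generalized Craik-Leibovich equation. arXiv:1606.09341.

\item Yang, C and Khesin, B (2020) Averaging, symplectic reduction, and
central extensions. {\it Nonlinearity} {\bf 33}; arXiv:1806.01755.

\end{description}
\end{document}
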